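# Quantum thermodynamics of bosons in the lowest Landau level to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider contact-interacting bosons in a lowest-Landau-level droplet with $N_v$ vortices, at temperatures where the partition function is usually replaced by a classical integral. We prove that quantum fluctuations can be restored to any order by adding finitely many explicit terms to the classical Hamiltonian. The error bound is proportional to $N_v+1$ and is uniform across the vortex fluid, the crystal and any transition between them. We derive the quantum corrections to the equation of state and to the relation between energy and particle number.

## I. Introduction

A rapidly rotating Bose gas is confined to the lowest Landau level (LLL). At large filling fraction it forms vortex matter, which can be melted by quantum or thermal fluctuations [1]. The magnetic field obstructs direct quantum Monte Carlo sampling, so work at finite temperature relies on classical fields, as in the recent melting study [2].

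Jeevanesan and Moroz [3] treated an LLL droplet with chemical potential $\mu$ and coupling $g'$ at temperatures $T\gg|\mu|,g'$. After dropping the imaginary-time dependence of the field, they found that the partition function is governed by one function $\psi(x)$ of $x=\mu/\sqrt{g'T}$, and they derived exact relations for this classical model. A similar scaling is known for superconductors [4]. They did not estimate the error of the approximation, and they proposed the inclusion of quantum fluctuations as an open problem.

Formal corrections to the classical limit go back to Wigner and Kirkwood [5]. They have been developed for bosons and spins [6,7], most recently in Refs. [8,9]. The rigorous results closest to our problem are of two kinds. The Berezin–Lieb inequalities [10] are uniform in the volume, but leave an error of first order in the semiclassical parameter. Ammari, Farhat and Petrat [11] proved an expansion to all orders for the Bose–Hubbard model on a fixed finite graph, without control of the dependence on its size. The derivations of continuum classical field theories in Ref. [12] concern the leading order in a bounded or trapped system. We know of no result for LLL bosons that is both of higher order and uniform in the volume. The difficulty is that near a phase transition one cannot assume decay of correlations, or even a differentiable limiting free energy.

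In this paper we prove such a result for the droplet of Ref. [3], including its edge; see Eq. (7). We differentiate the free energy with respect to Planck's constant. A sum rule turns the derivative into expectation values of extensive polynomials, and these are absorbed into a running Hamiltonian. The remainder is bounded by moments of the density, so no assumption about the phase is needed.

## II. Quantum thermodynamics in the lowest Landau level

Put $M=N_v+1$ and measure area in units of $2\pi l_B^2$. The orbitals and their kernel are

$$
\varphi_j(z)=\sqrt{\frac{\pi^j}{j!}}\,z^je^{-\pi|z|^2/2},\qquad K(z,z')=\sum_{j=0}^{M-1}\varphi_j(z)\overline{\varphi_j(z')},\qquad \kappa(z)=K(z,z)\le1 .\tag{1}
$$

For $\phi=\sum_{j<M}c_j\varphi_j$, write $I_d=\int|\phi|^{2d}d^2z$ for $d\geq1$, and set $I_0=M$. The quantum Hamiltonian $\hat H$ is the normal-ordered quantization of

$$
H=-\mu I_1+2g'I_2=-\mu\sum_j|c_j|^2+g'\sum_s\Big|\sum_m\sqrt{2^{-s}\tbinom sm}\,c_mc_{s-m}\Big|^2,\qquad g'>0 .\tag{2}
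$$

This is the Hamiltonian of Ref. [3], where $Z=\operatorname{Tr}e^{-\hat H/T}$ is approximated by

$$
Z_{\rm cl}(T,\mu)=\int\frac{d^{2M}c}{\pi^M}\,e^{-H/T}=\Big(\frac T{g'}\Big)^{M/2}\psi(x).\tag{3}
$$

The condition $T\gg|\mu|,g'$ says precisely that the parameter

$$
\theta=\Lambda/T,\qquad \Lambda=\max\big(|\mu|,\sqrt{g'T}\big),\tag{4}
$$

is small. It places no restriction on $x$.

A *diagram* is an integral, over finitely many vertices in the plane, of a product of lines $K(z,z')$ and legs $\phi(z)$, $\bar\phi(z)$. We require the graph to be connected and every vertex to be neutral. Neutral means that, counting $K(z,z')$ as a $\phi$ at $z$ and a $\bar\phi$ at $z'$, the vertex carries the same positive number of each. The *degree* is the number of legs $\phi$. Two combinations of diagrams appear at low order. The first is the Weyl symbol of $\hat H$,

$$
H_W=H+\frac{\mu M}2-4g'\!\int\kappa|\phi|^2+g'\!\int\kappa^2 .\tag{5}
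$$

The second, with $U=8g'|\phi|^2-4g'\kappa-\mu$, is

$$
\mathcal R=\iint|K(z,z')|^2U(z)U(z')-16g'^2\iint\bar\phi(z)^2K(z,z')^2\phi(z')^2 .\tag{6}
$$

**Theorem.** *For every integer $n\ge0$ there are constants $\theta_n>0$ and $C_n$, depending only on $n$, such that for all $N_v\ge0$ and all $T,\mu,g'$ with $\theta\le\theta_n$,*

$$
\left|\log Z-\log\int\frac{d^{2M}c}{\pi^M}\,e^{-H^{(n)}/T}\right|\le C_n\,\theta^{2n+2}M .\tag{7}
$$

*The real polynomial $H^{(n)}$ is given by Eqs. (17) and (18). It is a finite linear combination of diagrams, and neither the list of diagrams nor their coefficients depend on $N_v$. In particular,*

$$
H^{(0)}=H_W,\qquad H^{(1)}=H_W+\frac{\mathcal R}{24T}.
$$

The integral has positive weight and no more variables than (3). The quartic Hamiltonian $H^{(1)}$ already has an error $O(\theta^4M)$.

For the proof we rescale the field. Define

$$
\xi=\frac\mu\Lambda\in[-1,1],\qquad \tau=\frac{g'T}{\Lambda^2}\le1,\qquad \epsilon_*=\frac{g'}\Lambda=\theta\tau,\qquad u=\sqrt{\epsilon_*}\,c .\tag{8}
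$$

Except in formulas containing $T$, $\mu$ or $g'$, we now take $\phi=\sum_j u_j\varphi_j$. Then $H_W/T=h_W/\tau$, where

$$
h_W=-\xi I_1+2I_2+\epsilon_*\Big(\frac{\xi M}2-4\int\kappa|\phi|^2\Big)+\epsilon_*^2\int\kappa^2 .\tag{9}
$$

We let the effective Planck constant vary, $[\hat u_j,\hat u_k^\dagger]=\epsilon\,\delta_{jk}$, and denote Weyl quantization by a hat. With $\partial_j=\partial/\partial u_j$, operator products have the symbol

$$
A\star B=A\exp\Big[\frac\epsilon2\big(\overleftarrow\partial\cdot\overrightarrow{\bar\partial}-\overleftarrow{\bar\partial}\cdot\overrightarrow\partial\big)\Big]B .\tag{10}
$$

The bracket $\{A,B\}_\epsilon=(A\star B-B\star A)/\epsilon$ contains only even powers of $\epsilon$. The normal and antinormal symbols of $\hat h$ are $h^\pm=e^{\pm\epsilon\Delta/2}h$, with $\Delta=\partial\cdot\bar\partial$. Each pair $\sum_j\partial_j\bar\partial_j$ is a *contraction*: it replaces $\phi(z)\bar\phi(z')$ by $K(z,z')$. Hence brackets and reorderings of diagrams are again sums of connected diagrams.

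We need two estimates, proved in Appendices A and B.

**Lemma 1.** *A diagram $D$ of degree $d$ satisfies $|D|\le C_DI_d$, with $C_D$ independent of $M$.*

**Lemma 2.** *Fix an integer $q\ge3$, a finite list of diagrams $D_\alpha$ of degrees $d_\alpha$, and an integer $d$. There is $\eta>0$ with the following property. Suppose that $|\xi|\le1$, $0\le\lambda\le1$, $0<\tau\le1$, $0<\epsilon\le\eta$, and that*

$$
h=-\xi I_1+2I_2+\lambda I_q+\sum_\alpha v_\alpha D_\alpha,\qquad |v_\alpha|s^{d_\alpha}\le\eta\,(s^2+\lambda s^q)\quad\text{for all }s\ge1,\tag{11}
$$

*is real. Then $h^\pm\ge I_1-CM$. In the state proportional to $e^{-\hat h/\tau}$, every diagram $D$ of degree at most $d$ satisfies $|\langle D\rangle|\le C'_DM$. The constants do not depend on $M,\xi,\lambda,\tau,\epsilon$ or $v_\alpha$.*

Here $\langle D\rangle$ means $\langle\hat D\rangle$. The operator $\hat h$ conserves particle number, has finite-dimensional number sectors, and satisfies $\hat h\ge\epsilon\hat N-CM$. All traces and spectral sums below therefore converge absolutely, and may be differentiated with respect to parameters.

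### A. Exact relations

Let $h_a$ and $\rho_a$ be the eigenvalues of $\hat h$ and of the Gibbs state. Put $\mathcal LA=[A,\hat h]/\tau$. For polynomial operators $A,B$ define the measure

$$
\sigma_{AB}=\sum_{a,b}\overline{A_{ab}}B_{ab}(\rho_a-\rho_b)\,\delta_{\omega_{ab}},\qquad\omega_{ab}=\frac{h_b-h_a}\tau .
$$

Let $\chi(\omega)=\frac\omega2\coth\frac\omega2$. From $\rho_b=\rho_ae^{-\omega_{ab}}$ we obtain $\omega\,d\sigma_{AA}\ge0$ and

$$
\int\omega^rd\sigma_{AB}=\langle[\mathcal L^rB,A^\dagger]\rangle,\qquad
\int\chi\,d\sigma_{AB}=\tfrac12\langle[A^\dagger,\mathcal LB]_+\rangle=\tfrac12\langle[(\mathcal LA)^\dagger,B]_+\rangle ,\tag{12}
$$

where $[\cdot,\cdot]_+$ is the anticommutator.

Consider the one-particle spectral measure $\sigma=\epsilon^{-1}\sum_j\sigma_{\hat u_j\hat u_j}$. Write $t=\epsilon/\tau$ and $\mathcal DA=\{A,h\}_\epsilon$. The moments of $\sigma$ are $m_0=M$ and

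$$
m_r=t^r\langle R_r(h;\epsilon)\rangle,\qquad R_r(h;\epsilon)=\operatorname{Re}\sum_j\partial_j\mathcal D^ru_j .\tag{13}
$$

The polynomial $R_r$ is a sum of connected diagrams made of $r$ copies of $h$ with at least $r$ contractions. Thus $|m_r|\le Ct^rM$ by Lemma 2. For $r=2$, the term $\{\Delta h,h\}_\epsilon$ is imaginary and drops out, so that

$$
R_2(h;0)=\sum_{j,k}\big(|\partial_j\bar\partial_kh|^2-|\partial_j\partial_kh|^2\big),\qquad \theta^2R_2(h_W;0)=\mathcal R/T^2 .
$$

Let $\chi(\omega)=1+\sum_{k\ge1}\gamma_k\omega^{2k}$ be the Taylor series of $\chi$; its first coefficient is $\gamma_1=1/12$. Truncating at $k=n$ leaves an error at most $C\omega^{2n+2}$ on the whole real line. Since $\omega\,d\sigma$ is positive, the Cauchy–Schwarz inequality gives

$$
\int\omega^{2n+2}d|\sigma|\le\sqrt{m_{2n+1}m_{2n+3}}\le Ct^{2n+2}M .
$$

The symbol of $\frac12[\hat u_j^\dagger,\mathcal L\hat u_j]_+$ is exactly $t\,\bar u_j\bar\partial_jh$. We arrive at the sum rule

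$$
\frac1\tau\langle\bar u\cdot\bar\partial h\rangle=\int\chi\,d\sigma=M+\sum_{k=1}^n\gamma_kt^{2k}\langle R_{2k}(h;\epsilon)\rangle+O(t^{2n+2}M).\tag{14}
$$

For the physical system, $h=h_W$ and $t=\theta$. Let $N=\langle\hat N\rangle$, $E=\langle\hat H\rangle+\mu N$ and $N_\kappa=\int\kappa\langle\hat\phi^\dagger\hat\phi\rangle$. The identity $\sum_j\hat c_j^\dagger[\hat c_j,\hat H]=2\hat H+\mu\hat N$ gives the Galitskii–Migdal relation [13],

$$
\frac{2E-\mu N}T=\int\frac{\omega}{e^\omega-1}\,d\sigma=\int\chi\,d\sigma-\frac{m_1}2 .
$$

Using $Tm_1=8g'N_\kappa-\mu M$, we obtain

$$
E=\frac{MT}2+\frac\mu2\Big(N+\frac M2\Big)-2g'N_\kappa+\frac{\langle\mathcal R\rangle}{24T}+O(\theta^4MT).\tag{15}
$$

This is the quantum form of the relation $E=MT/2+\mu N/2$ of Ref. [3]. Equation (14) extends it to any order.

### B. Determination of the effective Hamiltonian

We now prove the theorem. On a fixed Fock space, $\hat u=\sqrt\epsilon\,\hat c$. Every diagram has equal degree in $u$ and $\bar u$, so $\epsilon\,\partial_\epsilon\hat h$ has the symbol $\bar u\cdot\bar\partial h$. Therefore

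$$
\epsilon\,\partial_\epsilon\log\big(\epsilon^M\operatorname{Tr}e^{-\hat h/\tau}\big)=M-\frac1\tau\langle\bar u\cdot\bar\partial h\rangle .\tag{16}
$$

The right side is given by (14). We lower $\epsilon=t\tau$ from $\epsilon_*$ to zero and adjust the Hamiltonian so as to cancel it.

*Construction.* Keep $\theta$, $\tau$ and $h_W$ fixed. For $0\le t\le\theta$ set

$$
h_t=h_W+\lambda I_{2n+3}+\tau\sum_{k=1}^nY_k(t),\qquad H^{(n)}=\frac T\tau\,h_{0}.\tag{17}
$$

Here $\lambda=0$ for $n\le1$ and $\lambda=\tau\theta^{2n+2}$ for $n\ge2$. This term stabilizes the polynomial at large fields. The $Y_k$ are defined recursively by

$$
Y_k(t)=\int_t^\theta ds\,\Big[\sum_{l=1}^k\gamma_l\,s^{2l-1}R_{2l}\Big(h_W+\tau\sum_{i<k}Y_i(s);\,s\tau\Big)\Big]_{2k-1}.\tag{18}
$$

The bracket selects the part homogeneous of degree $2k-1$ in $(s,\theta)$, with $\tau$ and the coefficients of $h_W$ treated as independent constants. Thus $Y_k$ is real, is homogeneous of degree $2k$ in $(t,\theta)$, and vanishes at $t=\theta$. The first term is

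$$
Y_1(t)=\frac{\theta^2-t^2}{24}R_2(h_W;0),
$$

which gives the stated $H^{(1)}$.

*Stability.* The diagrams of $Y_k$ have degree at most $2k$. Indeed, a term in (18) contains $2l$ factors $Y_{k_i}$, where $k_i=0$ stands for $h_W$, and $l+\sum_i k_i\le k$. By induction each factor has degree at most $2+2k_i$. There are at least $2l$ contractions, leaving degree at most $2l+2\sum_ik_i\le2k$.

For $2\le n$, $1\le k\le n$ and $s\ge1$, treating $\theta s\le1$ and $\theta s\ge1$ separately gives

$$
\tau(\theta s)^{2k}\le\theta\,(s^2+\lambda s^{2n+3}).
$$

For $n=1$ the same bound holds with $\lambda=0$. The correction terms in (9) have degree at most one and coefficients $O(\theta)$. Hence, for $\theta\le\theta_n$, Lemma 2 applies to all $h_t$, with $q=2n+3$ and with $d$ large enough for the finitely many diagrams used here.

*Error along the flow.* Let $F(t)=\log[(t\tau)^M\operatorname{Tr}e^{-\hat h_t/\tau}]$, quantized with $\epsilon=t\tau$. Equations (14) and (16) give

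$$
tF'(t)=-\Big\langle\frac t\tau\,\partial_th_t+\sum_{l=1}^n\gamma_lt^{2l}R_{2l}(h_t;t\tau)\Big\rangle+O(t^{2n+2}M).\tag{19}
$$

Among the terms in the average that do not contain $\lambda$, only even degrees in $(t,\theta)$ occur. By (18), those of degree at most $2n$ cancel. Every remaining term contains $t^2$, and either contains $\lambda$ or has degree at least $2n+2$. Its coefficient is therefore $O(t^2\theta^{2n})$. Lemma 2 yields $|F'(t)|\le Ct\theta^{2n}M$, and so

$$
|F(\theta)-F(0^+)|\le C\theta^{2n+2}M .
$$

*End points.* The Berezin–Lieb inequalities [10] state that

$$
\int\frac{d^{2M}u}{\pi^M}e^{-h^+/\tau}\le\epsilon^M\operatorname{Tr}e^{-\hat h/\tau}\le\int\frac{d^{2M}u}{\pi^M}e^{-h^-/\tau}.\tag{20}
$$

At fixed $M$ and $\tau$, we have $h_t^\pm\to h_0$ as $t\to0$, and $h_t^\pm\ge I_1-CM$. Dominated convergence gives

$$
F(0^+)=\log\int\frac{d^{2M}u}{\pi^M}e^{-h_0/\tau}=\log\Big(\epsilon_*^M\int\frac{d^{2M}c}{\pi^M}e^{-H^{(n)}/T}\Big).
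$$

At the other end, $h_\theta=h_W+\lambda I_{2n+3}$. Lemma 2 applies to $h_W+\lambda'I_{2n+3}$ for all $0\le\lambda'\le\lambda$. Integrating the derivative with respect to $\lambda'$ gives

$$
|F(\theta)-\log(\epsilon_*^MZ)|\le C\lambda M/\tau\le C\theta^{2n+2}M .
$$

The last three displays prove (7). ∎

### C. Thermodynamic observables

The leading quantum correction can be expressed through the function $\psi$ of Ref. [3]. For $\theta\le\theta_0$ we claim that

$$
\log Z=\frac M2\log\frac T{g'}+\log\psi(\tilde x)-\frac{\mu M}{2T}+O\big(\theta^2M+\theta M^{5/6}\big),\qquad\tilde x=\frac{\mu+4g'}{\sqrt{g'T}} .\tag{21}
$$

To prove this, write

$$
H_W=H\big|_{\mu\to\mu+4g'}+\frac{\mu M}2+g'\!\int\kappa^2+4g'\!\int(1-\kappa)|\phi|^2 .
$$

The third term changes the logarithm by at most $\theta^2M$. The last term is nonnegative. By Jensen's inequality it changes the logarithm by at most $4\theta\langle\int(1-\kappa)|\phi|^2\rangle_{\rm cl}$, in scaled variables, where the average is classical and taken at $\mu+4g'$.

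Classical integration by parts gives $4\langle I_2\rangle_{\rm cl}=\tau M+(\xi+4\epsilon_*)\langle I_1\rangle_{\rm cl}$. With (B1) below, both averages are $O(M)$. Now let $\Omega$ be the disk $\pi|z|^2\le M+M^{2/3}$. Under $|\varphi_j|^2$, the variable $\pi|z|^2$ has mean and variance $j+1\le M$, so $\int_{\Omega^c}|\varphi_j|^2\le M^{-1/3}$. It follows that $\int_\Omega(1-\kappa)\le2M^{2/3}$, and hence

$$
\int(1-\kappa)|\phi|^2\le M^{-1/3}I_1+\sqrt2\,M^{1/3}I_2^{1/2}.
$$

Averaging proves (21).

The uncorrected approximation (3) has a nonzero error at first order. Let $h_{\rm cl}=-\xi I_1+2I_2$, and take classical averages at $\mu$. The case $n=0$ and Jensen's inequality give

$$
\log Z-\log Z_{\rm cl}\ge\tfrac\theta2\langle\Delta h_{\rm cl}\rangle_{\rm cl}-C\theta^2M .
$$

Integration by parts and Cauchy–Schwarz give $\langle\Delta h_{\rm cl}\rangle_{\rm cl}=\tau^{-1}\langle|\bar\partial h_{\rm cl}|^2\rangle_{\rm cl}\ge\tau M^2/\langle I_1\rangle_{\rm cl}$. For bounded $x$ and small $\theta$, the error is thus at least a positive constant times $\theta M$.

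Finally, let $f$ be the limit of the convex functions $M^{-1}\log\psi$ along any sequence $M\to\infty$ on which they converge. Denote its one-sided derivatives by $f'_\pm$, and keep $\tilde x$ in a bounded interval. Since $\log Z$ is convex in $\mu$, Eq. (21) implies that every limit point $\nu$ of $N/M$ along that sequence obeys

$$
f'_+(\tilde x-\delta)-\frac{Cg'}{\delta T}\le\sqrt{\frac{g'}T}\Big(\nu+\frac12\Big)\le f'_-(\tilde x+\delta)+\frac{Cg'}{\delta T},\qquad0<\delta\le1 .\tag{22}
$$

The classical equation of state therefore survives with the replacements $\mu\to\mu+4g'$ and $\nu\to\nu+\frac12$. Suppose that the classical model melts through a first-order transition at $x_m$. Taking $\delta$ to be a large multiple of $g'/T$ shows that the quantum system undergoes all but an arbitrarily small fraction of the same density change within the window

$$
\mu=x_m\sqrt{g'T}-4g'+O\big(g'\sqrt{g'/T}\big).
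$$

The same convexity argument applied to (7) bounds $N$, to any order, by difference quotients of the classical integrals.

## III. Outlook

Throughout the regime $T\gg|\mu|,g'$, the quantum free energy of the droplet is given to every order by a classical integral without a sign problem. The first term beyond the shifted scaling form is $\mathcal R$, whose density–density part could be measured in simulations of the kind performed in Ref. [3].

We have not estimated the growth of $C_n$, and we do not claim that the expansion converges. The theorem does not decide whether a sharp melting transition exists. It also does not cover $T\lesssim|\mu|$, where Eq. (16) remains exact but $\chi$ can no longer be replaced by its Taylor polynomial.

## Appendix A: Bounds on diagrams

Along the edge of the droplet, $K$ decays too slowly to be uniformly integrable, so we use $L^p$ estimates. Call a kernel *tame* if, for every $1<p<\infty$, it is bounded as an operator on $L^p(\mathbb C)$ and its rows and columns are bounded in $L^p$, uniformly in $M$.

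We use the theorem of M. Riesz [14]. For $1<p<\infty$, the projection onto the harmonics $e^{il\vartheta}$ with $l\le l_0$ is bounded on $L^p$ of the circle, with norm independent of $l_0$. Applied on each circle $|z|=\mathrm{const}$, it gives the same bound on $L^p(\mathbb C)$. The Hermitian kernel $K$ is this projection, with $l_0=M-1$, applied to the full LLL kernel $K_\infty$. Since $|K_\infty(z,z')|=e^{-\pi|z-z'|^2/2}$, the kernel $K$ is tame.

Appendix B needs two more kernels. Let $\mathcal H$ multiply the $l$th angular harmonic by $i\operatorname{sgn}l$. For $L\ge1$ put

$$
G(z,y)=\frac{e^{-|z-y|/L}}{2\pi L^2},\qquad J=\mathcal HG=G\mathcal H .
$$

Both are real and tame. The operator $G$ is also bounded on $L^1$ and $L^\infty$. The kernel $J$ is antisymmetric and annihilates radial functions.

An *extended diagram* has one extra vertex $y$, without legs or $K$-lines. It is joined to distinct other vertices by lines $G$ or $J$, at least one of them being $G$. These lines count for connectivity and do not enter the neutrality condition. The integrals converge absolutely, since all other vertices carry Gaussian factors. We prove Lemma 1 for extended diagrams as well, with constants depending on $L$.

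*Graphs without bridges.* A bridge is a line whose removal disconnects the graph. For a connected graph without bridges, with tame lines $k_e$ and with $\sum_v1/p_v=1$, we claim

$$
\int\prod_e|k_e|\prod_v|f_v(z_v)|\le C\prod_v\|f_v\|_{p_v}.\tag{A1}
$$

Lines from a vertex to itself equal $\kappa\le1$ and can be dropped. Let $s_e$ be the fraction of spanning trees that contain $e$. Since there are no bridges, $0<s_e<1$. The product $\prod_e|k_e|$ is the geometric mean, over spanning trees $\mathcal T$, of $\prod_{e\in\mathcal T}|k_e|^{1/s_e}$. It is therefore bounded by their arithmetic mean.

Each kernel $|k_e|^{1/s_e}$ has bounded row and column integrals. Normalize $\|f_v\|_{p_v}=1$ and use $\prod_v|f_v|\le\sum_{p_v<\infty}|f_v|^{p_v}/p_v$. In the term labelled by $v$, integrate the tree from its leaves toward $v$. This proves (A1).

*Degree $d\ge1$.* Neutrality forces each side of a $K$-bridge to contain a leg. If one side of a $J$-bridge has no legs, rotation invariance makes that side a radial function of its end point, and the diagram vanishes. We may thus assume that every $K$- or $J$-bridge has legs on both sides.

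Cutting all bridges leaves a tree of bridgeless blocks. Give each leg the norm $L^{2d}$ and integrate the blocks from the leaves inward. By (A1) and duality, a branch containing $\ell$ legs produces a function in $L^{2d/\ell}$, of norm at most $C\|\phi\|_{2d}^\ell$. The next bridge is bounded on that space, because $0<\ell<2d$ unless the bridge is $G$. Applying (A1) to the last block gives $|D|\le CI_d$.

*Degree zero.* There is at least one $K$-line, and by neutrality it is not a bridge. Expanding it as in (1) gives $D=\sum_{j<M}D'[\varphi_j]$, where $D'$ is a connected diagram of degree one. Each term is bounded by a constant, so $|D|\le CM$. ∎

## Appendix B: Moments of the Gibbs state

We prove Lemma 2. The quantum integration by parts used below is a spectral inequality of the type found in Ref. [15].

**1. Power counting.** Since $\int\pi|z|^2|\phi|^2=\sum_j(j+1)|u_j|^2\le MI_1$, at least half of $I_1$ lies in the disk $\pi|z|^2\le2M$. Hölder's inequality gives

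$$
I_1\le2(2M)^{1-1/r}I_r^{1/r},\qquad r>1 .\tag{B1}
$$

Put $e(s)=s^2+\lambda s^q$. A combination of diagrams from a fixed finite list has *size* $(a,r)$ if each coefficient $v$ of a diagram of degree $d'$ satisfies $|v|s^{d'}\le a\,e(s)^r$ for $s\ge1$. By Lemma 1, its modulus is at most

$$
Ca\Big(M+I_1+\int_{|\phi|>1}e(|\phi|^2)^r\Big).\tag{B2}
$$

The difference $h^\pm-(-\xi I_1+2I_2+\lambda I_q)$ has size $(C\eta,1)$. For small $\eta$, Eqs. (B1) and (B2) give $h^\pm\ge I_1-CM$, the first assertion of the lemma.

Let $\mathbb E$ denote the average over the Husimi probability distribution of the Gibbs state. All its moments are finite, and $\langle A\rangle=\mathbb E\,e^{-\epsilon\Delta/2}A$. Choose an even $k\ge2$ with $2k+2\ge d$, and set

$$
\mathcal N=\int e(|\phi|^2)^{k+1}.
$$

It suffices to prove $\mathbb E\mathcal N\le CM$. Indeed, (B1) then bounds $\mathbb EI_1$, the inequality $I_{d'}\le I_1+\mathcal N$ bounds the other moments up to degree $d$, and Lemma 1 bounds $\langle D\rangle$.

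By (B1) and (B2), for every $\delta>0$,

$$
\text{size }(a,k+1)\ \Rightarrow\ |\cdot|\le Ca(M+\mathcal N),\qquad
\text{size }(C,k+\tfrac12)\ \Rightarrow\ |\cdot|\le\delta\mathcal N+C_\delta M .\tag{B3}
$$

**2. A coercive variation.** Define the local energy $\mathcal E=G\,e(|\phi|^2)$, the gradient $\nabla h(z)=\sum_j\varphi_j(z)\bar\partial_jh$, and

$$
W=(G+iJ)\mathcal E^k,\qquad\mathcal V=\operatorname{Re}\int\overline{W\phi}\;\nabla h .
$$

Write $W=GX$ with $X=(1+i\mathcal H)\mathcal E^k$. Then $W$ contains only harmonics $l\le0$, and therefore $K(W\phi)=K_\infty(W\phi)$. This is the purpose of the imaginary part of $W$: it removes the edge from the calculation.

The terms $2I_2+\lambda I_q$ contribute to $\mathcal V$ the amount

$$
\mathcal V_0=\operatorname{Re}\int\overline{K_\infty(W\phi)}\,\Theta\phi,\qquad\Theta=4|\phi|^2+q\lambda|\phi|^{2q-2}.
$$

Abbreviate $e_z=e(|\phi(z)|^2)$. Replacing $K_\infty(W\phi)$ by $W\phi$ would give

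$$
\int(G\mathcal E^k)\,\Theta|\phi|^2\ge3\int\mathcal E^{k+1}.
$$

The error of this replacement comes from

$$
K_\infty(W\phi)(z)-W(z)\phi(z)=\int K_\infty(z,z')\,[W(z')-W(z)]\,\phi(z')\,d^2z' .
$$

With $Y=G|X|$, the form of $G$ implies

$$
|W(z')-W(z)|\le L^{-1}e^{|z-z'|}Y(z),\qquad Y(z)\le e^{|z-z'|}Y(z').
$$

Also $\Theta(z)|\phi(z)||\phi(z')|\le(q+1)(e_z+e_{z'})$. The Gaussian decay of $K_\infty$ then bounds the error in $\mathcal V_0$ by

$$
\frac{C_q}L\int Y(z)e_z=\frac{C_q}L\int|X|\,\mathcal E\le\frac{C_{k,q}}L\int\mathcal E^{k+1}.
$$

The last step uses Hölder's inequality and the Riesz theorem on $L^{(k+1)/k}$. The constant does not depend on $L$. We now fix $L$ so large that $\mathcal V_0\ge\int\mathcal E^{k+1}$.

The identity $\phi=K_\infty\phi$ and Jensen's inequality give $e_z\le C\mathcal E(z)$. Hence $\mathcal V_0\ge c_0\mathcal N$ with $c_0>0$. The term $-\xi I_1$ contributes to $\mathcal V$ with size $(C,k+\frac12)$, and $\sum_\alpha v_\alpha D_\alpha$ with size $(C\eta,k+1)$. Therefore

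$$
\mathcal V\ge(c_0-\delta-C\eta)\mathcal N-C_\delta M .\tag{B4}
$$

**3. Quantum integration by parts.** Since $0\le\chi(\omega)-1\le|\omega|/2$,

$$
\Big|\int(\chi-1)\,d\sigma_{AB}\Big|\le\frac14\int\omega\,d(\sigma_{AA}+\sigma_{BB}).
$$

Multiply by $\tau/\epsilon$, and average the two expressions for $\int\chi\,d\sigma_{AB}$ in (12). In terms of symbols, this gives

$$
\big|\langle S(A,B)\rangle-\tau\langle\{B,\bar A\}_\epsilon\rangle\big|\le\frac\epsilon4\big\langle\{\mathcal DA,\bar A\}_\epsilon+\{\mathcal DB,\bar B\}_\epsilon\big\rangle .\tag{B5}
$$

The symbol $S$ equals

$$
S_0(A,B)=\tfrac12\big(\bar A\{B,h\}_0-B\{\bar A,h\}_0\big)
$$

plus terms with further contractions and a factor $\epsilon^2$. The Leibniz rule gives $S_0(wA,wB)=w^2S_0(A,B)$ for every real polynomial $w$. We take $w=\mathcal E(y)^{k/2}$ and make two choices.

- For $A=B=w\phi(z)$, we have $S_0=\mathcal E(y)^k\operatorname{Re}[\bar\phi\nabla h](z)$. Integrate (B5) over $y$ and $z$ with the positive weight $G(z,y)$.
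- For $A=w$ and $B=w\int J(z,y)|\phi(z)|^2d^2z$, we have $S_0=i\,\mathcal E(y)^k\int J(z,y)\operatorname{Im}[\bar\phi\nabla h](z)\,d^2z$. Integrate (B5) over $y$.

The real part of the first leading term and the imaginary part of the second add up to $\mathcal V$.

Now convert every expectation to a Husimi average. This adds contractions, each with a factor $\epsilon$. All resulting terms are extended diagrams containing $k$ factors $\mathcal E$, at most one factor $h$, and at most two factors $|\phi|^2$. Each has at least as many contractions as factors $|\phi|^2$.

The terms without $h$ therefore have size $(C,k)$. The terms with $h$, other than $\mathcal V$ itself, carry a factor $\epsilon\le\eta$ and have size $(C\eta,k+1)$. By (B3),

$$
\mathbb E\mathcal V\le(\delta+C\eta)\,\mathbb E\mathcal N+C_\delta M .\tag{B6}
$$

Take $\delta=c_0/8$, and then $\eta$ so small that $C\eta\le c_0/8$ in both (B4) and (B6). Together they give $\mathbb E\mathcal N\le CM$. ∎

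## Appendix C: Check for $N_v=0$

For a single orbital, put $r=|c|^2$. Then

$$
H_W=g'\big(r^2-2r+\tfrac12\big)-\mu\big(r-\tfrac12\big),\qquad\mathcal R=H_W'(r)\,(6g'r-\mu-2g').
$$

Let $\varrho(r)\propto e^{-H_W/T}$ be the normalized classical weight on $r\ge0$. Integration by parts gives $\langle rH_W'\rangle_{\rm cl}=T$ and $\langle H_W'\rangle_{\rm cl}=T\varrho(0)$. The correction to $\log Z$ produced by $H^{(1)}$, to first order in $\mathcal R$, is therefore

$$
-\frac{\langle\mathcal R\rangle_{\rm cl}}{24T^2}=-\frac{g'}{4T}+\frac{\varrho'(0)}{24}.
$$

The exact levels are $H_W(j+\frac12)+g'/4$ for $j=0,1,\dots$. The first term above is this shift of the levels. The second is the leading Euler–Maclaurin correction to the midpoint sum over $j$. The two calculations agree.
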